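\documentclass[11pt]{amsart}
\usepackage{geometry, amssymb, amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Lm}{\mathcal{L}}
\newcommand{\Laff}{\Lm_{\mathrm{aff}}}
\newcommand{\Lstar}{\Lm_*}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Rf}{R_{\mathrm{fin}}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sM}{\mathsf{M}}
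\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}

\title{The Structures between the Semi-affine and the Semibounded $p$-adic Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all structures on $\Q_p$ that lie between the semi-affine sets and the semibounded sets. Over the reals there is nothing between the corresponding two structures. Over $\Q_p$, such a structure is either generated by Presburger relations between orders, or it defines the multiplication of small elements up to a relative error $|x|^d$ for some $d>0$.

We list the structures of the first kind. The proper reducts of the second kind are classified by three invariants: the best exponent, a bound on the order of certain differential operators, and one of seven types. In particular, the semibounded structure has a largest proper reduct containing the semi-affine sets.
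\end{abstract}

\section{Introduction}

This paper is about the ways in which a bounded semi-algebraic set can enrich the linear structure of $K=\Q_p$. Structures on $K$ are taken with parameters and are identified with their collections of definable sets.

Put $Q_{n,m}=\bigcup_{k\in\Z}p^{kn}(1+p^m\Z_p)$. The \emph{semi-affine} structure $\Laff$ is generated by addition, the scalar multiplications, the relation $\ord x\le\ord y$ and the sets $Q_{n,m}$. Adding all bounded semi-algebraic sets gives the \emph{semibounded} structure $\Lstar$. Equivalently, one may add multiplication on $\Z_p$ \cite{lee-sb}. We want to find every $\Lm$ with $\Laff\subseteq\Lm\subseteq\Lstar$.

Let us recall what is known. Over $\R$, Pillay, Scowcroft and Steinhorn \cite{pss} showed that bounded sets do not define multiplication. Marker, Peterzil and Pillay \cite{mpp} showed that every semi-algebraic set that is not semilinear defines multiplication on an interval. So there is nothing between the semilinear and the semibounded sets. Peterzil \cite{pet-92,pet-93} proved that there is also nothing between the semibounded sets and the field; see \cite{asp} for the unordered reducts.

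The $p$-adic problem goes back to \cite{mpp}. Cell decomposition for linear structures was obtained by Liu \cite{liu} and Leenknegt \cite{lee-aff}, and for $\Lstar$ by Leenknegt \cite{lee-sb}. In \cite{lee-red} she showed that the real theorem fails over $\Q_p$: \emph{shadows} such as $\{|y|=|x^2|\}$ are not semi-affine, and yet they define multiplication nowhere. This left open what the intermediate structures are.

We now describe them. The first family generalizes the shadows. Let $\V$ be a reduct of $(\N,+)$ that contains the order and the congruences. Write $\Laff[\V]$ for the expansion of $\Laff$ by the sets $\ord^{-1}(Y)$ with $Y$ definable in $\V$. We call these structures \emph{linear}. We need the following choices of $\V$:
\begin{itemize}
\item $\V_H$, generated by the relations $y=qx$ for $q$ in a subgroup $H$ of $\Q_{>0}^\times$;
\item $\V_\loc$, generated by the relation $x+y=z\wedge x\le y\le 2x$;
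\item $\V_+=(\N,+)$.
\end{itemize}

The second family comes from approximate multiplication. In the relations below, the variables range over $\Z_p\setminus\{0\}$ and $d$ is a positive rational. We write $f\approx_d g$ if $\ord(f/g-1)$ exceeds $d$ times the least order of a variable in the relation.
\begin{align*}
\sM_d&:\quad x_1x_2\approx_d x_3x_4,\ \text{ and }\ord x_i\le 2\ord x_j\text{ for all }i,j;\\
\sV_d&:\quad \ord x_1x_2=\ord x_3;\\
\sC_d&:\quad x_1x_2\approx_d x_3x_4,\ \text{ and }\ord x_1=\ord x_3;\\
\sD_d&:\quad x_1x_2\approx_d x_3x_4;\\
\sS_d&:\quad x^2\approx_d y.
\end{align*}
A \emph{type} is one of the seven sets of letters
\[\emptyset,\quad \sV,\quad \sV\sC,\quad \sV\sC\sD,\quad \sS,\quad \sV\sS,\quad \sV\sC\sD\sS.\]

There are also higher-order versions of $\sM_d$. Put $\sM_{d,0}=\sM_d$. For $m\ge1$, the relation $\sM_{d,m}$ has variables $y,y'$ and $x_S$ for $S\subseteq\{1,\dots,m\}$. It says that the $x_S$ have a common order $\alpha$, that $\ord y=\ord y'=2\alpha$, and that for some units $\lambda_1,\dots,\lambda_m$,
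\[x_S\approx_{d/2}x_\emptyset\prod_{i\in S}\lambda_i\quad\text{for all }S,\qquad\text{and}\qquad \prod_S x_S^{(-1)^{|S|}}\approx_d \frac{y}{y'}.\]
A \emph{level} is a pair $(c,m)$ with $c\in(0,\infty]$ and $m\in\N\cup\{\infty\}$, where $m=\infty$ unless $c$ is rational. We put $(c,m)\le(c',m')$ if $c<c'$, or if $c=c'$ and $m\ge m'$. For a type $T$ and a level $(c,m)$, let $\Lm^T_{c,m}$ be generated over $\Laff$ by
\begin{itemize}
\item the relations $\sM_d$ and $\mathsf X_d$, for $\mathsf X\in T$ and all rational $d<c$;
\item the relation $\sM_{c,m}$, if $m$ is finite.
\end{itemize}

Our main result says that there are no other examples.

\begin{theorem}\label{thm:main}
Every structure $\Lm$ with $\Laff\subseteq\Lm\subseteq\Lstar$ is exactly one of
\[\Laff[\V_H],\qquad \Laff[\V_\loc],\qquad \Laff[\V_+],\qquad \Lm^T_{c,m},\qquad \Lstar.\]
Moreover, $\Lm^T_{c,m}\subseteq\Lm^{T'}_{c',m'}$ if and only if $T\subseteq T'$ and $(c,m)\le(c',m')$.
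\end{theorem}

\begin{corol}\label{cor:main}
The structure $\Lm^{\sV\sC\sD\sS}_{\infty,\infty}$ is the largest proper reduct of $\Lstar$ that contains $\Laff$. If $X$ is a bounded semi-algebraic set, then the structure generated by $X$ over $\Laff$ is linear, or is $\Lstar$, or is some $\Lm^T_{c,m}$ with $c$ rational and $m$ finite.
\end{corol}

The main tool is the automorphism group of a large model. Section \ref{sec:lin} treats the linear structures. In Section \ref{sec:approx} we obtain approximate multiplication by differentiating a definable function, an idea that comes from \cite{mpp}. It follows that an automorphism of a non-linear structure is, on each scale, a field automorphism followed by a scalar, up to an error. Sections \ref{sec:prec}, \ref{sec:type} and \ref{sec:order} determine how large the errors can be, how the scales are linked, and which errors occur at the critical size. Section \ref{sec:compare} shows that the structures in the list are distinct.

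\subsection{Preliminaries}
Fix a $\kappa$-big elementary extension $\K$ of $K$, with $\kappa>2^{\aleph_0}$ \cite[\S10.1]{hodges}. All subfields contain $K$, and all automorphisms and derivations are $K$-linear. We write $G(\Lm)$ for the automorphism group of $\K$ as an $\Lm$-structure and $\Aut(\K)$ for the group of field automorphisms. The word \emph{conjugate} refers to the latter group. A semi-algebraic set is $\Lm$-definable if and only if it is $G(\Lm)$-invariant. Since $\K$ is big, compactness applies to first-order statements about $(\K,\sigma)$, with $\sigma$ ranging over $G(\Lm)$.

Put $R_\gamma=\{x\in\K\mid \ord x\ge\gamma\}$, $R=R_0$, $\Rf=\bigcup_{n\in\Z}R_n$ and $\m=\bigcap_{n\in\Z}R_n$. The ring $\Rf$ belongs to a valuation $w$ with residue field $K$ and divisible value group $\Gamma=\ord(\K^\times)/\Z$. We call $w(x)$ the \emph{value} of $x$, and write $x\sim y$ if $w(x-y)>w(x)$.

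The \emph{colour} of $x\ne0$ is the family of its cosets modulo the $Q_{n,m}$. Two elements satisfy $x\sim y$ if and only if they have the same value and colour. The elements of trivial colour form a uniquely divisible group. By quantifier elimination \cite{mac}, nonzero elements of $\m$ with the same colour are conjugate. They are conjugate over a small subfield $F$ if their values exceed those of $F^\times$. Each colour occurs in every interval of $\Gamma$, which gives:
\begin{itemize}
\item[$(\dagger)$] every $x\neq 0$ is a difference of two elements of any prescribed colour, whose values are below $w(x)$ but arbitrarily close to it.
\end{itemize}

A \emph{class} is an archimedean class $A$ of $\Gamma_{>0}$, and $x$ \emph{lies in} $A$ if $w(x)\in A$. We write $\alpha\ll\beta$ if the class of $\alpha$ is below that of $\beta$. A class gives convex subgroups $\Gamma_{<A}\subset\Gamma_{\le A}$. Let $k_A$ and $L_A$ be the residue fields of the two corresponding coarsenings of $w$. We use the same letters for elements and their residues, and we keep the notations $w$, $\m$, $R_\gamma$ in $L_A$.

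We will use the following standard facts.

\smallskip\noindent\textbf{(F1)} Call a map \emph{isometric} if it preserves orders. An embedding $\theta:F\to\K$ of a small subfield, with $\theta x\sim x$ for all $x\ne0$, extends to an isometric field automorphism. In particular, if $w(z)\notin\Q w(F^\times)$ and $z'\sim z$, then some isometric automorphism fixes $F$ and sends $z$ to $z'$. This follows from \cite{mac} and the stable embeddedness of the value group; see \cite{clu} and \cite[Appendix]{ch}.

\smallskip\noindent\textbf{(F2)} The coarsenings of $w$ are henselian of residue characteristic zero, so the Ax--Kochen--Ershov theory applies \cite{vdd}. In a relatively algebraically closed subfield of $\K$, the residue field of a coarsening has a \emph{lift}. A lift is $p$-adically closed, and it can be chosen to contain any subfield on which the coarsening is trivial. The residue field is stably embedded and carries only its field structure. By saturation, an isomorphism $\varphi:L_A\to L_{A'}$ can therefore be \emph{lifted} at any finite tuple $x$: some $\theta\in\Aut(\K)$ sends $x$ to a tuple with residue $\varphi x$.

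\smallskip\noindent\textbf{(F3)} The field $L_A$ has a valuation $\nu$ with value group $\R$ and residue field $k_A$. It is spherically complete by saturation, and the elements of trivial colour provide a cross-section. Hence $L_A=k_A((t^\R))$ \cite{kap}. Its automorphisms include the \emph{rescalings} $t^r\mapsto t^{sr}$ for $s>0$. Call a derivation $\partial$ of $L_A$ \emph{bounded} if $\nu(\partial x)\ge\nu(x)$ for all $x$. Then $\exp(a\partial)$ is an automorphism whenever $\nu(a)>0$. The derivations of $k_A$, acting on coefficients, are bounded. So is $\partial_0:\sum c_rt^r\mapsto\sum\chi(r)c_rt^r$, where $\chi:\R\to K$ is a fixed additive injection. Only the elements of $K$ are killed by all of these.

\smallskip\noindent\textbf{(F4)} (Curve selection \cite{dvdd}.) Let $k\subset\K$ be a relatively algebraically closed subfield. Let $\xi$ be a tuple whose values exceed those of $k^\times$, and suppose it satisfies a formula over $k$. Then there is a $k$-definable curve $\xi(t)$ that satisfies the formula for all $t\ne0$ whose value exceeds those of $k^\times$. Each coordinate of $\xi(t)$ is $0$ or has the form $at^r(1+O(t))$, with $a\in k^\times$ and $r\ge1$ an integer.

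\smallskip\noindent\textbf{(F5)} (Jacobian property \cite[Theorem 6.3.7]{cl}.) Let $g$ be a function definable over a subfield $F$, and suppose $w(s)\notin\Q w(F^\times)$. Then either $g$ is constant on $s(1+\m)$, or there is $z\ne0$ with $g(y')-g(y)\sim z(y'-y)$ for all distinct $y,y'\in s(1+\m)$.

\subsection{First observations on flags}
From now on $\Laff\subseteq\Lm\subseteq\Lstar$. We put $G=G(\Lm)$ and write $\equiv$ for equality of $\Lm$-types.

\begin{definition}
A \emph{flag} is a tuple $e$ of nonzero elements of $\m$ with $w(e_1)<\dots<w(e_n)$. Its \emph{box} is $\{f\mid f_j\sim e_j\text{ for all }j\}$. Its \emph{blocks} are the maximal subtuples that lie in a single class.
\end{definition}

Since $w$ has residue field $K$, every finite-dimensional $K$-subspace of $\m$ is spanned by a flag.

\begin{lemma}\label{lem:flags}
Let $\Lm'\supseteq\Laff$. If $\sigma e\equiv e$ for every $\sigma\in G(\Lm')$ and every flag $e$, then $\Lm\subseteq\Lm'$.
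\end{lemma}
\begin{proof}
Take $\sigma\in G(\Lm')$. Any finite tuple lies in the span of $1$, a flag $e$, and a tuple $g$ that is linearly independent modulo $\Rf$. After composing with an element of $G$, we may assume that $\sigma e=e$. Choose a linear complement of $\Rf$ containing $g$. Let $\sigma'$ equal $\sigma$ on this complement and the identity on $\Rf$. Then $\sigma'$ preserves $\Laff$ and all bounded sets, so $\sigma'\in G$. It agrees with $\sigma$ on the given tuple. Hence $\sigma\in G$.
\end{proof}

The next lemma lets us move a configuration into one or two classes. When we apply it to a flag, $w(e_1)$ and the gaps $w(e_{j+1}/e_j)$ are always among the linear forms.

\begin{lemma}\label{lem:compress}
Let $x$ be a tuple in $\K^\times$ that satisfies a semi-algebraic condition over $K$. Let $\ell_i$ and $\ell'_j$ be finitely many rational linear forms with $0<\ell_i(w(x))\ll\ell'_j(w(x))$. Given classes $B<A$, there is a solution $x'$ with $\ell_i(w(x'))\in B$ and $\ell'_j(w(x'))\in A$. If there are no forms $\ell_j'$, all entries of $w(x')$ can be taken in $\Gamma_{\le B}$.
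\end{lemma}
\begin{proof}
The orders of the solutions form a Presburger set, which is a finite union of sets $\xi_0+\N\xi_1+\dots+\N\xi_s$ \cite{gs}. Consider one that contains $\ord x$, and the cone spanned by $\xi_1,\dots,\xi_s$. This cone has a rational point $\eta$ at which all forms are positive, because it has such a point over $\Gamma$. Reducing $w(x)$ modulo the convex subgroup generated by the $\ell_i(w(x))$, we find in the same way a rational point $\eta'$ at which the $\ell_i$ vanish and the $\ell_j'$ are positive. Take $\ord x'=\xi_0+\beta\eta+\alpha\eta'$, with $\beta$ in $B$ and $\alpha$ in $A$ sufficiently divisible. If there are no $\ell'_j$, take $\eta'=0$.
\end{proof}

\section{Linear structures}\label{sec:lin}

Let $\V(\Lm)$ be the structure that $\Lm$ induces on $\N=\ord(\Z_p\setminus\{0\})$.

\begin{proposition}\label{prop:linear}
If $\Lm$-types are constant on boxes, then $\Lm=\Laff[\V(\Lm)]$.
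\end{proposition}
\begin{proof}
Let the flags $e,f$ have the same type in $\Laff[\V(\Lm)]$. Some $\sigma\in G$ satisfies $\ord\sigma e=\ord f$. Since the colours agree too, $\sigma e$ is in the box of $f$. So $e\equiv f$, and Lemma \ref{lem:flags} applies.
\end{proof}

It remains to find the possible $\V$. Automorphisms of $\V$ preserve congruences, so they are determined by their action on $\Gamma_{>0}$. Suppose that such an automorphism preserves the midpoint of $\alpha$ and $\alpha+2\delta$ whenever $0<\delta\le\epsilon\alpha$, for a fixed rational $\epsilon>0$. By subdivision, it preserves all midpoints inside each class. If it also commutes with multiplication by one rational $q>1$, it is additive on each class. In particular, the automorphisms of $\V_\loc$ are those that are additive on each class, and $\V_H\subseteq\V_\loc$ for all $H$.

\begin{proposition}\label{prop:value}
Every reduct $\V$ of $(\N,+)$ that contains the order and the congruences is $\V_H$ for some $H$, or $\V_\loc$, or $\V_+$.
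\end{proposition}
\begin{proof}
Let $H$ be the group of all $q$ for which $y=qx$ is definable in $\V$. Let $\W$ be the largest of $\V_H,\V_\loc,\V_+$ that is contained in $\V$. Suppose that $\W\ne\V$, and take $n\ge1$ minimal such that they differ on $\N^{n+1}$.

A Presburger set has a period $N$ such that each fibre has boundedly many \emph{break points}, that is, points $y$ with exactly one of $y,y+N$ in the fibre. The set is definable from the functions enumerating the break points and from subsets of $\N^n$. So some $\V$-definable $f:\N^n\to\N$ is not $\W$-definable. By compactness there is a complete $\W$-type $P$ on which $f$ agrees with no $\W$-definable function. By the choice of $n$, it is also a complete $\V$-type.

Let $x$ realize $P$. By minimality, no coordinate of $x$ is $\W$-definable from the others. So $x$ is not a break point of a $\W$-definable set in any direction, and each set in $P$ contains $x+N\Z^n$ for some $N$. We may therefore choose $x$ with $\Q$-independent images in $\Gamma$. Then $f$ is affine near $x$, with linear part $\ell=\sum q_jx_j$. This affine piece of $f$ can be singled out in $\V$: prescribe the differences $f(x+Nk)-f(x)$ for $k$ in a large cube, and prescribe $f(x)-\ell(x)$ modulo a large integer. Hence $f-\ell$ is constant on some $D\in P$. By minimality all $q_j$ are nonzero. If $n=1$ then $q_1\in H$, which is impossible. So $n\ge2$.

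Let $S(\alpha,\alpha',\alpha'')$ say that for some $x_2,x_2'$ and $z=(x_3,\dots,x_n)$ we have
\[f(\alpha,x_2',z)=f(\alpha',x_2,z)\quad\text{and}\quad f(\alpha',x_2',z)=f(\alpha'',x_2,z),\]
with all four points in $D$. This implies that $\alpha'$ is the midpoint of $\alpha$ and $\alpha''$. The set $D$ contains all large points of a lattice coset in an open cone. So $S(\alpha,\alpha+\delta,\alpha+2\delta)$ holds for large $\alpha$ in some residue class and all sufficiently divisible $\delta\le\epsilon\alpha$. If for one $\alpha$ it holds for all such divisible $\delta$ without bound, then $2\in H$. Otherwise the first failure $\alpha+\delta$ is a definable function of $\alpha$, and its slope is an element $q>1$ of $H$. By the remarks above, $\V\supseteq\V_\loc$. Hence $\W=\V_\loc$.

If $x_1,\dots,x_n,f(x)$ were within a bounded factor of each other, then $f$ would be $\V_\loc$-definable on $P$. So $f(x)$ and some $x_j$ lie in different classes. Add to $x_j$ a divisible infinite $\delta$ that is small enough to stay in $D$. We see that every automorphism $\theta$ of $\V$ satisfies
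\[\theta(\alpha+\delta)-\theta(\alpha)=\theta(\beta+\delta)-\theta(\beta)\]
for all $\alpha,\beta$ in these two classes. By conjugation this holds for all infinite $\alpha\gg\beta\gg\delta$ with $\delta$ divisible by a fixed integer. By compactness it then holds with $\beta=M\delta$, for a fixed large $M$. So $\theta$ is additive and $\V=\V_+$, contradicting $\W=\V_\loc$.
\end{proof}

\section{Approximate multiplication}\label{sec:approx}

In Sections \ref{sec:approx}--\ref{sec:order} we assume that $\Lm$-types are not constant on boxes.

\begin{proposition}\label{prop:wall}
There is a rational $d>0$ such that every $\sigma\in G$ commutes with multiplication by $1+d$ on $\Gamma_{>0}$ and satisfies
\begin{equation}\label{eq:semilinear}
w\Big(\sigma(\lambda y)-\frac{\sigma(\lambda x)}{\sigma x}\,\sigma y\Big)\ge(1+d)\,w(\sigma x)
\end{equation}
for all $\lambda\in R$ and all $x,y\in\m\setminus\{0\}$ with $w(x)\le w(y)$.
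\end{proposition}
\begin{proof}
\emph{Step 1: a definable ball.} Consider $\Lm$-formulas $X(x_1,\dots,x_n)$ that may have orders as extra parameters. Take $n$ minimal such that one of them is not constant on a box. Changing one coordinate at a time, we find a flag $e$, an index $i$ and an element $h$ with $w(h)>w(e_i)$, such that adding $h$ to $e_i$ changes the truth value of $X$. By Lemma \ref{lem:compress} we may assume that $e$, its gaps and $h/e_i$ lie in one class $A$, and that the parameters lie in $\Gamma_{\le A}$.

For $a=(a_j)_{j\ne i}$, consider the balls inside $e_i(1+p^kR)$ on which $X(a,\cdot)$ is not constant. Select those of smallest radius. If there is no smallest radius, select the boundary points of $X(a,\cdot)$ in $e_i(1+p^kR)$. By cell decomposition \cite{denef}, the number of selected objects is bounded independently of $a$ and $k$. Take $p^k$ above this bound.

Whenever one of the balls considered is a coset of $R_{\ord h}$, let $b(a)$ be the sum of $R_{\ord h}$ and all selected objects. This is a coset of $R_{\ord h}$ whose elements have value $w(e_i)$. The function $b$ is $\Lm$-definable over orders. By minimality of $n$, it is defined on the whole box of $(e_j)_{j\ne i}$. Choose a semi-algebraic function $g$ with $g(a)\in b(a)$.

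\emph{Step 2: a definable linear map.} Let $F$ be a small field over which these data are defined. Choose $s_j\in\m$ below $A$, with values $\Q$-independent over $w(F^\times)$, and put $a_j=e_j(1+s_j)$. Take $0<\epsilon<\nu(h/e_i)$. Let $\theta$ lift $\exp(t^\epsilon\partial_0)$ at $a$, at $g(a)$ and at representatives of the parameters of $b$. Then $b(\theta a)=\theta b(a)$, so
\[\nu(g(\theta a)-g(a))=\nu(e_i)+\epsilon.\]
Also $\theta a_j=e_j(1+s_j')$ with $\nu(s'_j-s_j)\ge\epsilon$.

Pass from $s$ to $s'$ one coordinate at a time. For some $j$, the change in $g$ has $\nu$-value at most $\nu(e_i)+\epsilon$. Apply (F5) to $g$ as a function of this $s_j$. The resulting $z$ has $\nu(z)\le\nu(e_i)$. Equality holds, because $g$ has value $w(e_i)$ on all of $s_j(1+\m)$.

Put $z'=z/e_j$ and $\beta=\ord(e_js_j^2)$, and note that $w(z')\ne0$. By compactness, the estimate in (F5) holds for increments in $R_\beta$ with a uniform infinite precision. So for a small infinite $\delta$, the map
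\[y\mapsto b(\dots,a_j+y,\dots)-b(\dots,a_j,\dots)\]
induces multiplication by $z'$ from $R_\beta/R_{\beta+\delta}$ onto $z'R_\beta/z'R_{\beta+\delta}$. This map is $\Lm$-definable with parameters in $\K$.

\emph{Step 3: uniformity.} By (F1), the same formula with other parameters defines multiplication by any $z''\sim z'$. Composing with an inverse, we get multiplication by every $\lambda\in1+\m$ on $R_\beta/R_{\beta+\delta}$. By compactness we get every $\lambda\in1+p^NR$. Adding integers, we find one $\Lm$-formula $\Phi$ whose instances include all scalar multiplications on $R_\beta/R_{\beta+\delta}$.

Call $(\alpha,\alpha')$ \emph{good} if, for all $x,y\in R_\alpha$ with $\ord x=\alpha$, some instance of $\Phi$ is an endomorphism of $R_\alpha/R_{\alpha'}$ sending $x$ to $y$. Definable endomorphisms are scalars, since this is true in $\Q_p$. Let $f(\alpha)$ be the supremum of all $\alpha'$ such that $(\alpha_0,\alpha')$ is good for some $0\le\alpha_0\le\alpha$. The function $f$ is $\Lm$-definable and non-decreasing, and $f(\alpha)-\alpha$ is unbounded. The relation
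\[\ord(y'-x'y/x)\ge f(\ord x),\qquad \ord x\le\ord x',\ \ord x\le\ord y,\]
is also $\Lm$-definable for $x\in\Z_p$ of large order.

If $f$ takes the value $\infty$, then $\Lm=\Lstar$, and any $d$ will do. Otherwise $f$ is a monotone Presburger function, so $f(\alpha)=(1+d)\alpha+O(1)$ with $d>0$. Both assertions follow.
\end{proof}

\begin{definition}
An element $\sigma\in G(\Laff)$ has \emph{precision} $c>0$ if it maps each class $A$ onto a class $A'$, and the induced map on $\m\subset L_A$ has the form
\[\sigma=(1+E)\pi_A,\qquad \pi_A=u_A\varphi_A.\]
Here $\varphi_A:L_A\to L_{A'}$ is a field isomorphism, $u_A\in1+\m$, and $\nu(Ex)\ge(1+c)\nu(x)$ for all $x$ in $A'$. We call $\pi_A$ the \emph{pure part} and $E$ the \emph{error}.
\end{definition}

The pure part is unique, since $\varphi_A(\lambda)$ is the limit of $\sigma(\lambda x)/\sigma x$ and $u_A$ is the limit of $\sigma x/\varphi_Ax$, as $x\to0$ in $L_A$. Pure parts compose.

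\begin{lemma}\label{lem:normal}
Let $\sigma\in G(\Laff)$ commute with multiplication by some rational $q>1$ on $\Gamma_{>0}$. If $\sigma$ and $\sigma^{-1}$ satisfy \eqref{eq:semilinear}, then $\sigma$ has precision $d$.
\end{lemma}
\begin{proof}
Commuting with $q$, the map $\sigma$ permutes the classes. For $x$ in $A$, put $\phi_x(\lambda)=\sigma(\lambda x)/\sigma x$. Let $y$ lie in $A$ with $w(y)\ge w(x)$. Join $x$ to $y$ by a finite chain in which $w(\sigma\,\cdot)$ grows by a factor at most $1+\epsilon$ at each step. Then \eqref{eq:semilinear} gives
\[w(\phi_y(\lambda)-\phi_x(\lambda))\ge(d-\epsilon)\,w(\sigma x).\]
So $\phi_x(\lambda)$ has a limit $\varphi(\lambda)\in L_{A'}$ as $x\to0$ in $L_A$.

The map $\varphi$ is additive. It is multiplicative because $\phi_x(\lambda\mu)=\phi_{\mu x}(\lambda)\phi_x(\mu)$. It is continuous because $\sigma$ commutes with $q$. The same construction for $\sigma^{-1}$ gives its inverse. Thus $\varphi$ extends to an isomorphism $L_A\to L_{A'}$.

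Put $u(x)=\sigma x/\varphi x$, so that $u(\lambda x)/u(x)=\phi_x(\lambda)/\varphi(\lambda)$. Write $\lambda$ as a product of elements $\mu$ with $w(\varphi\mu)\le\epsilon w(\sigma x)$. We find that $u(x)$ has a limit $u$, and that $w(u(x)/u-1)\ge(d-2\epsilon)w(\sigma x)$. Finally, $w(u)=0$ because $\sigma$ and $\varphi$ commute with $q$, and $u\sim1$ because they preserve colours.
\end{proof}

For maps of positive precision we consider four conditions.
\begin{itemize}
\item[$(\sV)$] $\sigma$ is additive on $\Gamma_{>0}$.
\item[$(\sC)$] $\varphi_A$ induces $\varphi_B$ whenever $B<A$.
\item[$(\sD)$] $\pi_A$ induces $\pi_B$ whenever $B<A$.
\item[$(\sS)$] $u_A=1$ for all $A$.
\end{itemize}
We have $(\sD)\Rightarrow(\sC)\Rightarrow(\sV)$, and $(\sC)\wedge(\sS)\Rightarrow(\sD)$. The sets of letters closed under these implications are the seven types.

For $\lambda\in R$, write $[\lambda]E=\lambda E-E\lambda$. When $c$ is rational, we say that an error $E$ has \emph{order $<m$} (with respect to $c$) if
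\begin{equation}\label{eq:order}
w\big(([\lambda_1]\cdots[\lambda_m]E)\,x\big)>(1+c)\,w(x)
\end{equation}
for all $\lambda_i\in R$ and all $x$ in its class. This is the usual definition of a differential operator, up to small terms. Every error has order $<\infty$.

Suppose that \eqref{eq:order} is known in the form $\ord(\cdots)\ge(1+c)\ord x-N$, with $N\in\N$ fixed. Then it holds as stated: replace $x$ by $p^kx$ and use linearity.

\begin{lemma}\label{lem:relations}
Let $\sigma$ have precision $c$, and let $d<c$ be rational.
\begin{enumerate}
\item $\sigma$ preserves $\sM_d$. For $\mathsf X\in\{\sV,\sC,\sD,\sS\}$, it preserves $\mathsf X_d$ if and only if it satisfies $(\mathsf X)$.
\item If $c$ is rational, $\sigma$ preserves $\sM_{c,m}$ if and only if its errors have order $<m$.
\item If $\sigma$ preserves $\sM_{c'}$, then its errors have order $<0$ with respect to $c'$. In particular, $\sigma$ has precision $c'$.
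\end{enumerate}
\end{lemma}
\begin{proof}
If some variable has standard order, these relations involve only colours and linear relations between orders, and they are preserved under the stated conditions. So consider tuples in $\m$.

(1) The errors are too small to affect the relations, so we may replace $\sigma$ by its pure parts. In $\sM_d$ all variables lie in one class, and the factors $u_A$ cancel. Under $(\sC)$, respectively $(\sD)$, we may use the $\varphi_A$, respectively $\pi_A$, of the top class for all variables. This changes them only by relative errors above the lowest class. Sufficiency follows.

For necessity, apply $\sigma$ to exact solutions, and let the least value tend to the top of its class. The equation $x^2=y$ gives $(\sS)$. The equation $x_1/x_3=x_4/x_2$, with $x_1,x_3$ in $B$ and $x_2,x_4$ in $A$, gives $(\sC)$. The equation $x_1x_2=x_3x_4$, with $x_4$ in $B$ and the other variables in $A$, then gives $(\sD)$. The case of $\sV$ is clear.

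(3) Take $\lambda$ with $\ord\lambda=\lfloor\frac12\ord x\rfloor$, and put $\epsilon_k=1+E(\lambda^kx)/(\lambda^kx)$. The relation $\sM_{c'}$ gives $\epsilon_k\epsilon_{k+2}\equiv\epsilon_{k+1}^2$ modulo $R_{c'\ord x}$. Since $\epsilon_k\to1$, downward induction shows that $\epsilon_0\equiv1$. Now use the remark before the lemma.

(2) The case $m=0$ follows from (3) and the argument for (1). Let $m\ge1$. Pure parts preserve $\sM_{c,m}$, so assume $\sigma=1+E$. It preserves the conditions involving $\approx_{c/2}$, and its effect on $y/y'$ is too small to matter. Put $x=x_\emptyset$ and $\lambda_S=\prod_{i\in S}\lambda_i$. Up to terms that are too small to matter, $\sigma$ multiplies the alternating product by
\[1+\sum_S(-1)^{|S|}\frac{E(\lambda_Sx)}{\lambda_Sx}=1+\frac{([\lambda_1]\cdots[\lambda_m]E)\,x}{\lambda_1\cdots\lambda_m\,x}.\]
The units generate $R$ additively, so the claim follows.
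\end{proof}

We can now define the invariants of $\Lm$. Let $c$ be the supremum of all $d$ for which $\sM_d$ is $\Lm$-definable. By the results above, $c>0$ and every $\sigma\in G$ has precision $c$. Let $T$ be the set of conditions satisfied by all $\sigma\in G$. If $c$ is rational, let $m$ be least such that the errors of all $\sigma\in G$ have order $<m$. Otherwise let $m=\infty$. Then
\[\Lm^T_{c,m}\subseteq\Lm.\]
Also, $\V(\Lm)$ is $\V_+$ if $\sV\in T$ and $\V_\loc$ otherwise, by Proposition \ref{prop:value}. In the next three sections we assume $\Lm\ne\Lstar$ and prove the reverse inclusion.

\section{The precision}\label{sec:prec}

Call a perturbation $h$ of a flag $e$ \emph{negligible} if $w(h_j)>(1+d)w(e_j)$ for all $j$ and all rational $d\le c$. We use the same word for operators. If $c$ is irrational or infinite, all errors are negligible.

\begin{proposition}\label{prop:precision}
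If $h$ is a negligible perturbation of the flag $e$, then $e+h\equiv e$.
\end{proposition}

Fix a class $A$. Let $G_A$ be the group of permutations of $\m\subset L_A$ generated by $\Aut(L_A)$ and by the elements of $G$ that preserve $A$. By (F2), for every $\tau\in G_A$ and every tuple $e$ in $\m$, some $f\equiv e$ has residue $\tau e$. Each $\tau$ has a pure part $u\varphi$ on $A$. Let $\E_A$ be the set of all $E$ such that $1+E$ belongs to $G_A$ and has trivial pure part. We first show that $\E_A$ is not too small.

\begin{lemma}\label{lem:supply}
Let $x\in\m\subset L_A$ be nonzero.
\begin{enumerate}
\item If $\nu(x)=0$, then $\nu(Ex)=0$ for some $E\in\E_A$.
\item If $\nu(x)>0$, $c<\infty$ and $\epsilon>0$, then $\nu(Ex)\le(1+c)\nu(x)+\epsilon$ for some $E\in\E_A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $\E_A$ maps $R_\alpha$ into $R_\beta$, where $\alpha<\beta$ are infinite. Let $\tau\in G_A$ have pure part $u$. We claim that for each infinite $\delta$, the map $\tau$ is a scalar multiplication on $R_{\alpha+\delta}$ modulo $\tau R_\beta$.

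Let $F$ be a small field that contains $u$ and an element of $A$, and over which $R_\alpha$, $R_\beta$ and their images are defined. If $\theta\in\Aut(\K)$ fixes $F$, then the commutator of $\theta$ and $\tau$ has trivial pure part. So $\theta$ and $\tau$ commute on $R_\alpha$ modulo $\tau R_\beta$. Choose $y$ with $\alpha<\ord y$, $w(y)\notin\Q w(F^\times)$ and $R_{\alpha+\delta}\subset y\m$. The coset of $\tau y$ is fixed by all automorphisms over $F(y)$, so it is an $F$-definable function of $y$. By (F1), the same function gives $\tau$ on all of $y+R_{\alpha+\delta}$. Hence $\tau$ is a definable homomorphism on $R_{\alpha+\delta}$ modulo $\tau R_\beta$. Such a homomorphism is a scalar multiplication, as this is true in $\Q_p$. This proves the claim.

Suppose (1) fails. By conjugation and $(\dagger)$, the claim applies to all $\alpha,\beta$ below $A$. So $\tau$ preserves the relation $x_1x_2=x_3x_4$ on $\m\subset k_A$. All classes are conjugate, and every $\sigma\in G$ becomes such a $\tau$ after composition with field automorphisms. Hence $G$ preserves this relation on $\m\subset\K$. By compactness it preserves it on some $R_N$ with $N\in\N$. Then $\Lm=\Lstar$, a contradiction.

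Suppose (2) fails. By conjugation and $(\dagger)$, there is a rational $d>c$ such that the claim applies with $\beta=(1+d)\alpha$, for all $\alpha$ in $A$. Then every $\sigma\in G$ satisfies \eqref{eq:semilinear} with any exponent less than $d$. By Lemmas \ref{lem:normal} and \ref{lem:relations}, this contradicts the definition of $c$.
\end{proof}

Next we produce more elements of $\E_A$ by taking commutators. Put $c_0=c$ if $c<\infty$, and $c_0=1$ otherwise. For an operator $E$ on $\m\subset L_A$, put
\[\|E\|=\inf_x\big(\nu(Ex)-(1+c_0)\nu(x)\big).\]
Let $\tau=1+E$ be invertible with $\|E\|\ge0$. Let $\psi=\exp(a\partial)$, with $\partial$ bounded and $\nu(a)=s>0$. Then $\psi^{-1}\tau^{-1}\psi\tau=1+E^*$, where
\[E^*=\psi^{-1}\tau^{-1}\big((\psi-1)E-E(\psi-1)\big).\]
The term $E(\psi-1)$ gains $(1+c_0)s$, whereas $(\psi-1)E$ gains $s$. Therefore
\begin{equation}\label{eq:comm}
\|E^*-a\partial E\|\ge\|E\|+s+\min(1,c_0)\,s.
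\end{equation}

\begin{lemma}\label{lem:operators}
Let $E\in\E_A$ and $s>0$. Let $P$ be a finite sum of terms $b\,\partial_1\cdots\partial_k$, with $1\le k\le n$, $\nu(b)\ge s$ and the $\partial_i$ bounded. Then some $E^*\in\E_A$ satisfies
\[\|E^*-PE\|\ge s+\min(1,c_0)\,s/n.\]
\end{lemma}
\begin{proof}
Write $b=a_1\cdots a_k$ with $\nu(a_i)\ge s/k$. Then $b\,\partial_1\cdots\partial_k$ differs from $(a_1\partial_1)\cdots(a_k\partial_k)$ by terms of the same kind and of lower order. By induction, $P$ is a sum of such products. Each product is realized by iterating \eqref{eq:comm}. Sums are realized by composition, since the cross terms have norm at least $2s$.
\end{proof}

\begin{lemma}\label{lem:improve}
Let $e$ be a flag in $L_A$, and let $h$ be a nonzero tuple of the same length $n$.
\begin{enumerate}
\item Suppose that all $\nu(e_j)=0$ and that $s=\min_j\nu(h_j)>0$. Then some $E\in\E_A$ has $\nu(Ee_j-h_j)>s$ for all $j$.
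\item Suppose that $c<\infty$ and $0<\nu(e_1)<\dots<\nu(e_n)$. Put $\mu_j=(1+c)\nu(e_j)$, and suppose that $s=\min_j(\nu(h_j)-\mu_j)>0$. Then some $E\in\E_A$ has $\nu(Ee_j-h_j)>\mu_j+s$ for all $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $W\subseteq k_A^n$ be spanned by the residues of the vectors $\partial_1\cdots\partial_kEe$. Here $k\ge1$, $E\in\E_A$, and the $\partial_i$ are derivations of $k_A$. The space $W$ is stable under all derivations, so its reduced echelon basis lies in $K^n$. If $W\ne k_A^n$, there is thus a nonzero $x$ in the $K$-span of $e$ such that the residue of every $Ex$ is killed by all derivations. This residue lies in $K\cap\m=0$, contradicting Lemma \ref{lem:supply}(1). So $W=k_A^n$, and we conclude by Lemma \ref{lem:operators} and composition.

(2) By composition, it is enough to treat $h$ with a single nonzero entry $h_i$, where $\nu(h_i)\ge\mu_i+s$. Choose a small $\epsilon>0$ and $E$ with $\nu(Ee_i)\le\mu_i+\epsilon$. Start from the vector $z=\partial_0Ee$, which has $\nu(z_i)=\nu(Ee_i)$. For each $j\ne i$ in turn, if the current $z_j$ is nonzero and $\nu(z_j)\ne\nu(z_i)$, apply $\partial_0-\partial_0z_j/z_j$ to the whole vector. This kills $z_j$, keeps $\nu(z_i)$, and lowers no $\nu$-value.

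At the end, an entry $z_j$ with $j\ne i$ is either zero, or has $j<i$ and $\nu(z_j)\ge\mu_i>\mu_j$. Multiply by $b=h_i/z_i$, which has $\nu(b)\ge s-\epsilon$. The resulting operator is as in Lemma \ref{lem:operators}. That lemma gives the claim when $\epsilon$ is small enough.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:precision}]
Let $X$ be an $\Lm$-formula. We first show that it is locally constant at every flag. Suppose not, and take a ball around the flag, with radius above all its classes, on which $X$ is not constant. It contains a point $f$ near which $X$ is constant. Among the points $e$ of the ball with $X(e)\ne X(f)$, choose one with $\min_j\ord(e_j-f_j)$ maximal. Apply Lemma \ref{lem:improve}(1) in the class of this minimum. It gives some $e'\equiv e$ closer to $f$, a contradiction.

In $\Q_p$, the tuples with given orders form a compact set. So $X$ is uniformly locally constant on the flags with given orders, and the radius is a Presburger function of those orders. In particular, if $e$ has top class $A$, then $X(e)$ depends only on the residue of $e$ in $L_A$.

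Now suppose that $X(e)\ne X(f)$, where $f-e$ is negligible. We may assume that $f-e$ has a single nonzero entry $h$, in position $i$.

Let $c<\infty$. Consider the rationals $d>0$ for which such a pair of flags exists with $w(h)>(1+d)w(e_i)$. As in the proof of Lemma \ref{lem:compress}, this asks for the solvability of one of finitely many systems of strict rational linear inequalities. So these $d$ form an open interval whose endpoint is rational or infinite. It contains every positive rational $d\le c$, hence some $d>c$. By Lemma \ref{lem:compress}, we may assume that $e$, $f$ satisfy the hypotheses of Lemma \ref{lem:improve}(2) in one class $A$. Fix orders representing the $\mu_j$, and replace $e$ by a point with $X(e)\ne X(f)$ that maximizes $\min_j(\ord(e_j-f_j)-\mu_j)$. The maximum exists and lies in $A$, by the previous paragraph. Lemma \ref{lem:improve}(2) improves on it, a contradiction.

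Let $c=\infty$. By Lemma \ref{lem:compress}, we may assume that $e=(a,y)$ and $f=(a',y)$, where $a$ lies below a class $A$, and $y$ and $h$ lie in $A$. Keeping $y$ fixed, choose $a$ as close to $a'$ as possible. Since $c=\infty$, the elements of $\E_A$ vanish on $y$. So Lemma \ref{lem:improve}(1) again gives a contradiction.
\end{proof}

\section{The type}\label{sec:type}

\begin{proposition}\label{prop:type}
Let $e$ be a flag with blocks $e^j$ in classes $A_1<\dots<A_r$. Let $\pi_j=u_j\varphi_j$, where $u_j\in1+\m$ and $\varphi_j\in\Aut(L_{A_j})$ is isometric on $K(e^j)$. Suppose that these maps satisfy those of $(\sC)$, $(\sD)$, $(\sS)$ that belong to $T$. Then $e\equiv(\pi_1e^1,\dots,\pi_re^r)$.
\end{proposition}

We make three remarks about a class $A$.

First, let $\tau=(1+E)u\varphi$ have precision $c$ on $A$, and let $\psi=\exp(a\partial)$. By \eqref{eq:comm}, the commutator of $\tau$ and $\psi$ has negligible error. Its pure part $u'\varphi'$ has $\nu(u'-1)>0$, and $\varphi'$ is isometric.

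Second, if $\varphi\ne1$, we can choose $\psi$ so that $\varphi'\ne1$. Otherwise $\varphi$ commutes with all $a\partial$, so $\varphi(a)/a$ is independent of $a$, and $\varphi=1$. If $\varphi=1$ and $u\ne1$, we get $u'\ne1$ by taking $\partial u\ne0$.

Third, a nontrivial subgroup of $1+\m\subset L_A$ that is stable under $\Aut(L_A)$ contains all $u$ with $\nu(u-1)>0$. Indeed, if it contains $u_0\ne1$, then it contains $1+(u_0-1)\m$ by (F1), and we can rescale.

\begin{lemma}\label{lem:scalar}
If $\sS\notin T$, then $e\equiv ue$ for every flag $e$ and every $u\in1+\m$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:compress}, we may assume that $e$ and $u-1$ lie in one class $A$. The $u\in L_A$ that preserve the types of all flags in $A$ form a group stable under $\Aut(L_A)$. Some element of $G_A$ has a nontrivial scalar as its pure part. By the first two remarks and Proposition \ref{prop:precision}, the group is nontrivial. Now apply the third remark.
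\end{proof}

Fix classes $B<A$. Let $N$ be the group of all maps $\tau$ of precision $c$ on $\m\subset L_B$ such that
\[(a,b)\equiv(\tau a,b)\quad\text{for all flags $a$ in $B$ and $b$ in $A$.}\]
It is normalized by $\Aut(L_B)$, by (F2). If $\sS\notin T$, it is also normalized by $1+\m$.

\begin{lemma}\label{lem:N}
If $\sD,\sS\notin T$, then $N$ contains all scalars $u$ with $\nu(u-1)>0$. If $\sC\notin T$, then $N$ contains a nontrivial isometric automorphism of $L_B$.
\end{lemma}
\begin{proof}
Let $\sigma\in G$ be such that $\pi_A^{-1}\sigma$ preserves $B$, and let $\tau$ be the map it induces on $L_B$. We claim that $\tau\in N$. By (F2) and Lemma \ref{lem:scalar}, we have $(a,b)\equiv(\tau a,b+Eb)$ for all $a,b$. Here $E$ is $K$-linear and $\nu(Ex)\ge(1+c)\nu(x)$ on $A$. If $c$ is irrational or infinite, this proves the claim.

Let $c$ be rational, and suppose that $X(a,b)\ne X(\tau a,b)$. We may assume that $a$ and $\tau a$ lie in a lift $k$ of $k_A$. Apply (F4) to $b$ and to the differences between the ratios $b_{j+1}/b_j$ and their residues in $k$. This gives a curve of flags $b(t)$ with the same property, for $t$ in $A$. Let $r_j\geq 1$ be the leading exponent of $b_j(t)$. After replacing $t$ by a power, we may assume that $cr_j\in\Z$. Put
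\[Y=\{\zeta\in k^n\mid X(a,(b_j(t)+t^{(1+c)r_j}\zeta_j)_j)\},\]
and define $Y'$ likewise with $\tau a$ in place of $a$. These sets are definable in $k$. By cell decomposition there is $M\geq1$ such that they do not change when $t$ is multiplied by a power of $p^M$.

Write $Eb_j(t)=t^{(1+c)r_j}\zeta_j$ up to negligible terms, with $\zeta\in k^n$. Then $Y+\zeta=Y'$. Now replace $t$ by $p^{-iM}t$. Up to negligible terms, $Eb_j(t)$ depends only on the leading term of $b_j(t)$. So linearity gives $Y+\Theta^i\zeta=Y'$ for all $i\ge0$, where $\Theta$ is diagonal with entries $\Theta_j=p^{Mcr_j}$.

The translations taking $Y$ to $Y'$ form a coset of a definable subgroup of $k^n$. Such a subgroup is a $\Z_p$-module, since definable subgroups of $\Q_p^n$ are closed. The polynomial $\prod_j(Z-\Theta_j)/(1-\Theta_j)$ has coefficients in $\Z_p$ with sum $1$, and it kills $\Theta$. So $0$ lies in the coset, and $Y=Y'$. At $\zeta=0$ this contradicts the choice of $b(t)$. The claim follows.

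Suppose that $\sC\notin T$. We can choose $\sigma$ so that the field automorphism in the pure part of $\tau$ is nontrivial. If $\sV\in T$, take any $\sigma$ that violates $(\sC)$ at $B,A$. If $\sV\notin T$, then $\V(\Lm)=\V_\loc$. Take $\alpha\in A$ and $\beta\in B$ of trivial colour, and a $\sigma$ that fixes $\alpha$ and $\alpha+\beta$ and doubles $\beta$.

By the first two remarks, $N$ contains a pure map $u\varphi$ with $\varphi\ne1$ isometric and $\nu(u-1)>0$. If $\sS\in T$, then $u=1$ and we are done. Otherwise, commutators with scalars give nontrivial scalars $\varphi(u')/u'$ in $N$. By the third remark, $N$ contains the required scalars, and hence also $\varphi$.

If $\sC\in T$ and $\sD\notin T$, we can take the pure part of $\tau$ to be a nontrivial scalar, and the three remarks apply again.
\end{proof}

To make use of a single automorphism in $N$, we need the following consequence of elimination of imaginaries.

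\begin{lemma}\label{lem:ei}
Let $k\subset\K$ be a relatively algebraically closed subfield. Let $Y$ be a definable set in $k$ that is not definable over $K$ and orders. Then, from a code of $Y$ and finitely many orders, one can define a nonempty set $S\subseteq z(1+R_\rho)$, with $w(z)\ne0$ and $\rho$ infinite.
\end{lemma}
\begin{proof}
By the theorem of Hrushovski, Martin and Rideau \cite{hmr}, $Y$ is coded by field elements and lattices. One of these is not definable over $K$ and orders. If it is a field element, subtract its standard part if it has one, and take the singleton.

Suppose it is a lattice $\Lambda\subset k^n$. Put $\Lambda'=\Rf\Lambda$ and $n(x)=\max\{w(\lambda)\mid x\in\lambda\Lambda'\}$. Choose a basis $\epsilon_i$ of $K^n$ adapted to the filtration that $n$ induces on $K^n$, and choose $t_i$ with $n(t_i\epsilon_i)=0$.

Suppose the $t_i\epsilon_i$ were independent in $\Lambda'/\m\Lambda'$. Then $\Lambda$ would lie between two diagonal lattices of finite relative index. All such lattices are definable over $K$ and orders, by means of the sets $Q_{1,m}$. So there is a minimal dependent set of indices, and a vector $x=\sum a_it_i\epsilon_i$ supported on it with $a_i\in K^\times$ and $n(x)>0$. Since the basis is adapted, these $t_i$ do not all have the same value. Say $w(t_1)\ne w(t_2)$.

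Take an infinite order $\gamma$ below $n(x)$. Let $S$ consist of the ratios $y_2/y_1$, where $y\in R_\gamma\Lambda$ has support within that of $x$ and $\ord y_1=\ord x_1$. By minimality, $S\subseteq(x_2/x_1)(1+\m)$. As $S$ is definable, a suitable $\rho$ exists.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $(a,b)$ be a flag in which all classes of $a$ are below all classes of $b$.
\begin{enumerate}
\item If $\sD,\sS\notin T$, then $(a,b)\equiv(ua,b)$ for all $u\in1+\m$.
\item If $\sC\notin T$, then $(a,b)\equiv(\theta a,b)$ for all isometric $\theta\in\Aut(\K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $u-1$ lies above the classes of $a$, use Proposition \ref{prop:precision}. Otherwise, Lemma \ref{lem:compress} moves a counterexample so that $a$ and $u-1$ lie in $B$ and $b$ lies in $A$. This contradicts Lemma \ref{lem:N}.

(2) Let $X$ be an $\Lm$-formula, and put
\[Y=\Big\{x\in\prod_ja_j(1+pR)\ \Big|\ X(x,b)\Big\}.\]
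It suffices to show that $Y$ is definable over $K$ and orders. Let $C$ be the top class of $a$. By Proposition \ref{prop:precision} and compactness, $Y$ is invariant under a ball with radius in $C$. By (F2) it is then definable over a lift $k$ of $L_C$.

Suppose that $Y$ is not definable over $K$ and orders, and apply Lemma \ref{lem:ei} in $k$. Its conclusion is a semi-algebraic condition on $a,b,z,\rho$ and the auxiliary orders. By Lemma \ref{lem:compress}, we may assume that $a$ and $\rho$ lie in $B$, that $b$ lies in $A$, that $w(z)\ne0$ and the auxiliary orders lie in $\Gamma_{\le B}$, and that $k$ lifts $L_B$.

Every isometric field automorphism $\varphi\in N$ preserves $Y$, hence $S$. So $\varphi z/z\in1+R_\rho$. These $\varphi$ form a normal subgroup of $\Aut(L_B)$, so by (F1) the same holds for every $z'\sim z$. Taking quotients, $\varphi$ is the identity on $1+\m$ modulo $R_\rho$. Conjugating by rescalings makes $\rho$ arbitrarily large in $B$. So $\varphi=1$, contradicting Lemma \ref{lem:N}.
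\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:type}]
If $\sC\in T$, lift $\varphi_r$ at $e$. This shows that $e\equiv(\varphi_je^j)_j$.

If $\sC\notin T$, we move one block at a time. After a negligible change, $e^j$ lies in a lift of $L_{A_j}$. By (F1), some isometric $\theta$ sends it to $\varphi_je^j$. Apply $\theta$ to the first $j$ blocks and then $\theta^{-1}$ to the first $j-1$ blocks. By Lemma \ref{lem:cut}(2), this preserves the type.

The scalars are handled in the same way, by Lemmas \ref{lem:scalar} and \ref{lem:cut}(1).
\end{proof}

\section{The order}\label{sec:order}

Until the last proof of this section, $c$ is rational, with denominator $N$. Let $\E$ be the set of errors of the \emph{isometric} elements of $G$. Each such error is a family of operators, one for each class. By Proposition \ref{prop:type},
\begin{equation}\label{eq:err}
e\equiv e+Ee\quad\text{for all flags $e$ and all $E\in\E$.}
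\end{equation}
Up to negligible terms, the error of $\sigma$ is given by the first-order expression
\[Ey=\sigma\big(\sigma^{-1}(y^2)^2/\sigma^{-1}(y^3)\big)-y.\]
So compactness applies to statements about errors.

We study the linear relations satisfied by $\E$. Let $\Rr\subset\K\otimes_K\K$ be the ring spanned by the $z\otimes y$ with $w(z)+(1+c)w(y)\ge0$. Define $\Rr(F)$ in the same way for a subfield $F$. Tensors act on errors by $(z\otimes y)E=zEy$, in classes above the values of their entries. We put $[\lambda]=\lambda\otimes1-1\otimes\lambda$, in agreement with Section \ref{sec:approx}. These elements generate the kernel $I$ of the multiplication map $\K\otimes_K\K\to\K$.

Let $J$ be the set of all $\omega\in\Rr$ such that
\begin{equation}\label{eq:J}
w((\omega E)x)\ge(1+c)\,w(x)
\end{equation}
for all $E\in\E$ and all $x$ in sufficiently high classes. It is an $\Aut(\K)$-invariant ideal of $\Rr$. Suppose $\omega\in\Rr(F)$ with $F$ small. By conjugation and $(\dagger)$, it suffices to check \eqref{eq:J} at one $x$ above the values of $F$, and it then holds at all such $x$.

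\begin{lemma}\label{lem:ideal}
Let $J'$ be an $\Aut(\K)$-invariant ideal of $\K\otimes_K\K$. If $J'\not\subseteq I^{n+1}$, then $I^n\subseteq J'$.
\end{lemma}
\begin{proof}
Decreasing $n$, we may assume that some $\omega\in J'$ lies in $I^n\setminus I^{n+1}$. Let $\omega\in F\otimes F$, where $F$ is finitely generated with transcendence basis $x=(x_1,\dots,x_d)$. We may assume $d\ge1$. There is a ball $U=h_0\m$ such that $x+h$ is conjugate to $x$ for all $h\in U^d$.

We first show that $J'$ contains a power of $I$. The ring $F\otimes F$ is a domain, algebraic over $K[x\otimes1,1\otimes x]$. So $J'$ contains a nonzero polynomial in $x\otimes1$ and $1\otimes x$, and the same polynomial evaluated at each $x+h$. A prime ideal containing $J'$ gives two embeddings $\iota_1,\iota_2$ of $\K$ in a field. If they differ, the $\Q$-vector space $\{(\iota_1h,\iota_2h)\mid h\in U\}$ spans the plane, so it is Zariski dense. This is impossible, and so $I$ lies in every prime containing $J'$. Hence for some $k$ we have $[x_1+h]^k\in J'$ for all $h\in U$. By polarization, $[h_1]\cdots[h_k]\in J'$ for all $h_i\in U$. As $U$ generates the field $\K$, we get $I^k\subseteq J'$.

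It remains to show that $J'\cap I^n$ maps onto $I^n/I^{n+1}=\mathrm{Sym}^n\,\Omega_{\K/K}$. The image of $\omega$ is a nonzero form $Q(\xi;dx)$ of degree $n$. Here $\xi$ is the generic point of a geometrically irreducible variety $Z$ with function field $F$. Let $F'\supseteq F(h_0)$ be finitely generated, and let $\Omega'$ be the $\K$-span of $dF'$.

The pairs $(h,dh)$ with $h\in U\cap F'$ form a $\Q$-vector space. It spans $\K\oplus\Omega'$, because $d(\lambda h)-\lambda\,dh=h\,d\lambda$. So the pairs $(x',dx')$ with $x'\in x+(U\cap F')^d$ are Zariski dense in $\K^d\times\Omega'^d$. By dimension, the corresponding conjugates $(\xi',dx')$ are Zariski dense in $Z\times\Omega'^d$. Therefore the image of $J'\cap I^n$ contains $Q(\xi;\eta)$ for every $\eta\in\Omega'^d$. It thus contains all $n$-th powers of elements of $\Omega'$, and these span $\mathrm{Sym}^n\,\Omega'$.
\end{proof}

\begin{lemma}\label{lem:JI}
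We have $J\subseteq I^m$, where $I^\infty=\bigcap_nI^n=0$.
\end{lemma}
\begin{proof}
Suppose not. By Lemma \ref{lem:ideal}, the ideal generated by $J$ contains $I^n$ for some $n<m$. Take $\lambda_1,\dots,\lambda_n\in\m$ with $\Q$-independent values. For some nonzero $\eta\in R$ we have
\[\omega=(\eta\otimes1)[\lambda_1]\cdots[\lambda_n]\in J.\]
By conjugation, we can make all values of $K(\eta,\lambda)$ smaller than any given $\gamma>0$.

Let $E$ be the error of an arbitrary $\sigma\in G$, on a class $A$ above $\gamma$. We claim that $E'=\omega E$ satisfies \eqref{eq:J}. If $\theta\in\Aut(\K)$ is isometric, so is $\sigma^{-1}\theta\sigma$. Up to negligible terms, its error is $\pi^{-1}(\theta E\theta^{-1}-E)\pi$, where $\pi$ is the pure part of $\sigma$. So if $\theta$ fixes $\eta$ and $\lambda$, then $\theta E'\theta^{-1}-E'$ satisfies \eqref{eq:J}.

Let $x$ in $A$ have trivial colour. Take a lift $k$ of $k_A$ that contains $\eta$ and $\lambda$, and write $E'x\equiv\zeta x^{1+c}$ modulo $x^{1+c}\m$, with $\zeta\in k$. For $\epsilon\in\m$, (F1) gives an isometric $\theta$ that fixes $\eta,\lambda,\zeta$ and sends $x$ to $x(1+\epsilon)$. Hence
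\[E'(x(1+\epsilon))\equiv\zeta x^{1+c}(1+\epsilon)^{1+c}\pmod{x^{1+c}\Rf}.\]
Add these congruences for $\epsilon$ and $-\epsilon$, and subtract twice the one for $0$. Since $c(1+c)\ne0$, we get $\zeta\epsilon^2\in\Rf$ for all $\epsilon\in\m$. So $\zeta\in\Rf$, and the claim follows by $(\dagger)$.

Now let $\lambda'_1,\dots,\lambda_n'\in\m$ be arbitrary, and take $\gamma$ below their values and below $A$. Adding $\lambda_i'$ to $\lambda_i$, for any set of indices $i$, gives the image of $\lambda$ under an isometric automorphism. So the claim applies to all these tuples. By additivity in each $\lambda_i$,
\[w\big(([\lambda'_1]\cdots[\lambda'_n]E)x\big)\ge(1+c)w(x)-\gamma.\]
Since $\gamma$ is arbitrary, this holds with $\gamma=0$. Since $[\lambda]=0$ for $\lambda\in K$, it holds for all $\lambda_i'\in R$. By compactness and the remark after \eqref{eq:order}, all errors of $G$ have order $<n$. This contradicts the choice of $m$.
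\end{proof}

\begin{definition}
A pair $(g,e)$ is \emph{annihilating} if $e$ is a flag, $w(g_j)\ge-(1+c)w(e_j)$ for all $j$, and $\sum_jg_jEe_j\in\Rf$ for all $E\in\E$.
\end{definition}

\begin{lemma}\label{lem:components}
Let $(g,e)$ be annihilating. Let $\Delta\subset\Gamma$ be a convex subgroup, and let $k$ be a relatively algebraically closed subfield with values in $\Delta$. Suppose that
\begin{equation}\label{eq:spread}
e_j=s_j^N(y_j+\epsilon_j),\qquad g_j=s_j^{-N(1+c)}(z_j+\epsilon'_j),
\end{equation}
with $y_j\in k^\times$, $z_j\in k$ and $w(\epsilon_j),w(\epsilon_j')>\Delta$. Suppose also that $s_j=s_{j'}$ whenever $w(e_j/e_{j'})\in\Delta$, and that $s_j=1$ whenever $w(e_j)\in\Delta$. Then
\[\omega_s=\sum_{s_j=s}z_j\otimes y_j\in J\quad\text{for each }s\ne1,\]
and the pair $(z_j,y_j)_{s_j=1}$ is annihilating.
\end{lemma}
\begin{proof}
By compactness, $(g,e)$ satisfies a formula such that every solution $(g',e')$, with $e'$ a flag, is annihilating. Apply (F4) to the $\epsilon_j$, the $\epsilon'_j$, the distinct $s\ne1$, and the ratios of consecutive such $s$. We obtain annihilating pairs $(g(t),e(t))$ of the form \eqref{eq:spread}, with the same $y_j$ and $z_j$. Let $x_s$ be the leading term of $s(t)^N$, and $r_s$ its exponent. The $r_s$ are distinct positive multiples of $N$.

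Let $E\in\E$. Since $\nu(Ex)\ge(1+c)\nu(x)$ in the class of $t$, we have modulo $\m$
\[\sum_jg_j(t)Ee_j(t)\equiv\sum_{s_j=1}z_jEy_j+\sum_{s\ne1}x_s^{-1-c}(\omega_sE)x_s.\]
Replacing $t$ by $p^it$ multiplies the term indexed by $s$ by $p^{-icr_s}$, and leaves the first sum unchanged. By Vandermonde, the first sum and each of the other terms lie in $\Rf$.
\end{proof}

Let $J_m(F)$ be the ideal of $\Rr(F)$ generated by the products $[\lambda_1]\cdots[\lambda_m]$ with $\lambda_i\in R\cap F$. Put $J_\infty(F)=0$.

\begin{lemma}\label{lem:generate}
If $F$ is a relatively algebraically closed subfield of finite transcendence degree, then $J\cap\Rr(F)\subseteq J_m(F)$.
\end{lemma}
\begin{proof}
We may assume $0<m<\infty$, and we use induction on the transcendence degree. The case $F=K$ follows from Lemma \ref{lem:JI}. Otherwise, let $C$ be the top class of $F$, put $\Delta=\Gamma_{<C}$, and let $k\subset F$ lift the residue field of the corresponding coarsening.

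Write $\omega\in J\cap\Rr(F)$ as $\sum g_j\otimes e_j$, with increasing values $w(e_j)$. Then each term lies in $\Rr(F)$. Decompose $e_j$ and $g_j$ as in \eqref{eq:spread}, with $s_j\in F$. For $s_0$ above the values of $F$, the pair $(s_0^{-N(1+c)}g,\,s_0^Ne)$ is annihilating. By Lemma \ref{lem:components}, all $\omega_s$ lie in $J$, including the one for $s=1$. By induction they lie in $J_m(k)$. It remains to treat
\[\omega'=\omega-\sum_s(s^{-N(1+c)}\otimes s^N)\,\omega_s.\]

This element lies in $J$, hence in $I^m$. It is a sum of terms $z\otimes y$ with $w(z)+(1+c)w(y)\in C$. So for some $\lambda\in F$ lying in $C$, we have $\omega'\in(\lambda^m\otimes1)\Rr(F)$. Put $\xi=\lambda^{-1}\otimes\lambda\in\Rr(F)$. Since $1-\xi=(\lambda^{-1}\otimes1)[\lambda]$, we get $(1-\xi)^m\omega'\in J_m(F)$.

On the other hand, $\omega'$ is an $F\otimes F$-linear combination of the generators of $J_m(F)$. Because $cw(\lambda)\in C$, a high power $\xi^n$ multiplies the coefficients into $\Rr(F)$. So $\xi^n\omega'\in J_m(F)$. The polynomials $(1-\xi)^m$ and $\xi^n$ generate the unit ideal, and hence $\omega'\in J_m(F)$.
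\end{proof}

\begin{proposition}\label{prop:order}
Let $E$ be the error of a map of precision $c$, and suppose that it has order $<m$ on each class. Then $e\equiv e+Ee$ for every flag $e$.
\end{proposition}
\begin{proof}
We first show that $\sum g_jEe_j\in\m$ for every annihilating pair $(g,e)$, by induction on the number of blocks. Let $A$ be the top class of $e$. Apply Lemma \ref{lem:components} with $\Delta=\Gamma_{<A}$ and $k$ a lift of $k_A$. Modulo $\m$, the sum equals
\[\sum_{s_j=1}z_jEy_j+\sum_{s\ne1}s^{-N(1+c)}(\omega_sE)(s^N).\]
The first sum lies in $\m$ by induction. By Lemma \ref{lem:generate}, each $\omega_s$ lies in $J_m(F)$ for some $F\subseteq k$. Since $\Rr(F)$ preserves negligible operators, $\omega_sE$ is negligible. So the other terms lie in $\m$ as well.

Now let $X$ be an $\Lm$-formula. Fix a rational $0<d<c$, and put $\Omega=\prod_jR_{\lceil(1+d)\ord e_j\rceil}$. Consider the definable group
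\[\Lambda=\{h\in\Omega\mid X(e+z+h)=X(e+z)\text{ for all }z\in\Omega\}.\]
It contains all negligible perturbations of $e$. So it is bounded and open, and therefore it is a lattice. For $E'\in\E$ and $z\in\Omega$, the vector $E'z$ is a negligible perturbation of $e$. Hence $E'e\in\Lambda$, by \eqref{eq:err}.

It follows that each linear form $\sum g_jx_j$ in a dual basis of $\Lambda$ gives an annihilating pair $(g,e)$. By the first paragraph, $Ee\in\Lambda$. In particular $X(e+Ee)=X(e)$.
\end{proof}

\begin{theorem}\label{thm:equal}
If $\Lm\ne\Lstar$ and $\Lm$-types are not constant on boxes, then $\Lm=\Lm^T_{c,m}$.
\end{theorem}
\begin{proof}
Here $c$ is arbitrary again. Let $\sigma\in G(\Lm^T_{c,m})$, and let $e$ be a flag. The relations $\sM_d$ are not constant on boxes, so Section \ref{sec:approx} applies to $\Lm^T_{c,m}$. Thus $\sigma$ has precision $c$, it satisfies the conditions in $T$, and its errors have order $<m$.

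The structures $\Lm$ and $\Lm^T_{c,m}$ induce the same structure on $\N$. So after composing with an element of $G$, we may assume that $\sigma$ fixes any given small set of non-negative orders. In particular, we may assume that it preserves the class $A$ of each block $e^j$, and that $\varphi_A$ is isometric on $K(e^j)$.

Let $f$ be the image of $e$ under the pure parts of $\sigma$. By Proposition \ref{prop:type}, $e\equiv f$. Moreover $\sigma e=f+Ef$, up to negligible terms. This has the same type as $f$, by Proposition \ref{prop:order} if $c$ is rational and by Proposition \ref{prop:precision} otherwise. Lemma \ref{lem:flags} completes the proof.
\end{proof}

\section{Separating the structures: comparison with the real situation}\label{sec:compare}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:linear} and \ref{prop:value} and Theorem \ref{thm:equal}, the list is complete. The stated inclusions follow from Lemma \ref{lem:relations}. To show that there are no other inclusions or coincidences, we use the elementary extension $K((t^{\Q\alpha\oplus\Q\beta}))$ of $K$, where $\alpha\gg\beta>0$. The maps below preserve $\Laff$, because they preserve leading coefficients and the ordering of leading exponents. The computations in the proof of Lemma \ref{lem:relations} apply in this field too.

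\emph{Linear structures.} Use $t^\gamma\mapsto t^{\theta\gamma}$, where $\theta$ fixes all exponents not mentioned.
\begin{itemize}
\item The map $\theta(h\alpha+r\beta)=h\alpha+(r+h)\beta$, for $h\in H$, commutes with the elements of $H$ and with no other positive rational.
\item The map $\theta(h\alpha+r\beta)=h\alpha+2r\beta$, for $h,r>0$, commutes with all positive rationals but does not preserve $\V_\loc$.
\item The map $\theta(r\beta)=2r\beta$, for $r>0$, preserves $\V_\loc$ but not $\V_+$.
\end{itemize}

\emph{Types.} Write a series as $x_0+x_B+x_A$, where $x_0$ has exponents $\le0$, $x_B$ has exponents in $\Q_{>0}\beta$, and $x_A$ is the rest. The following maps have no errors, and satisfy exactly the conditions listed.
\begin{itemize}
\item Multiply $x_B+x_A$ by $1+t^\beta$: conditions $\sV\sC\sD$.
\item Multiply $x_B$ by $1+t^\beta$: conditions $\sV\sC$.
\item Apply $t^{r\beta}\mapsto t^{r\beta}(1+t^\beta)^r$ to $x_B$: conditions $\sV\sS$.
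\item Apply $t^{r\beta}\mapsto t^{2r\beta}$ to $x_B$: condition $\sS$.
\end{itemize}
Every type is an intersection of some of these four sets. So no $\mathsf X_d$ with $\mathsf X\notin T$ is definable in $\Lm^T_{c,m}$.

\emph{Levels.} The remaining maps have trivial pure parts and preserve all linear structures. Let $\kappa(x)$ be the coefficient of $t^\beta$ in $x$.
\begin{itemize}
\item For rational $d>0$, the map $x\mapsto x+\kappa(x)t^{(1+d)\beta}$ has precision $d$. It violates $\sM_{d'}$ for $d'>d$, at the equation $t^\beta t^{2\beta}=(t^{3\beta/2})^2$.
\item The map $x\mapsto x+\kappa(x)t^\alpha$ preserves every $\Lm^T_{c,m}$, but not $\Lstar$.
\item For rational $c$ and finite $m$, define $E$ termwise by
\[E(t^{\alpha+r\beta})=r^m\,t^{(1+c)\alpha+r\beta},\]
and by zero on all other monomials. On $t^\alpha K((t^{\Q\beta}))$ this is a differential operator of order exactly $m$, multiplied by $t^{c\alpha}$. So $1+E$ has precision $c$ and preserves $\sM_{c,m+1}$. It violates $\sM_{c,m}$, as one sees with $\lambda_i=1+t^\beta$ and $x=t^{\alpha+n\beta}$ for large $n$.
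\end{itemize}
These maps separate the levels from each other, from the linear structures, and from $\Lstar$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Every linear structure is contained in $\Laff[\V_+]\subseteq\Lm^{\sV}_{\infty,\infty}$, so the first statement follows from the theorem. The structure $\Lm^T_{c,\infty}$ is the union of a strictly increasing sequence of structures. Hence it cannot be generated by one set.
\end{proof}

Over $\R$, the sets $|y-x^2|<|x|^{2+d}$ have boundaries that are exact curves, and the argument of \cite{mpp} applies to these curves. Their $p$-adic counterparts are open and closed away from the origin, so no curve can be extracted from them. Theorem \ref{thm:main} shows what replaces the real dichotomy: a bounded set either is definable from relations between orders, or defines multiplication to some positive precision.

The theorem concerns $\Q_p$ and the reducts of $\Lstar$. For an arbitrary structure between $\Laff$ and the field, it determines the semibounded definable sets. We have not classified the additional structure that unbounded sets can create at infinity.

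\begin{thebibliography}{99}
\bibitem{asp} H. Abu Saleh and Y. Peterzil, Additive reducts of real closed fields and strongly bounded structures, \emph{Model Theory} 2 (2023), 381--404.
\bibitem{ch} Z. Chatzidakis and E. Hrushovski, Model theory of difference fields, \emph{Trans. Amer. Math. Soc.} 351 (1999), 2997--3071.
\bibitem{clu} R. Cluckers, Presburger sets and $p$-minimal fields, \emph{J. Symbolic Logic} 68 (2003), 153--162.
\bibitem{cl} R. Cluckers and L. Lipshitz, Fields with analytic structure, \emph{J. Eur. Math. Soc.} 13 (2011), 1147--1223.
\bibitem{denef} J. Denef, $p$-adic semi-algebraic sets and cell decomposition, \emph{J. Reine Angew. Math.} 369 (1986), 154--166.
\bibitem{dvdd} J. Denef and L. van den Dries, $p$-adic and real subanalytic sets, \emph{Ann. of Math.} 128 (1988), 79--138.
\bibitem{vdd} L. van den Dries, Lectures on the model theory of valued fields, in \emph{Model Theory in Algebra, Analysis and Arithmetic}, Lecture Notes in Math. 2111, Springer, 2014.
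\bibitem{gs} S. Ginsburg and E. Spanier, Semigroups, Presburger formulas, and languages, \emph{Pacific J. Math.} 16 (1966), 285--296.
\bibitem{hodges} W. Hodges, \emph{Model Theory}, Cambridge University Press, 1993.
\bibitem{hmr} E. Hrushovski, B. Martin and S. Rideau, Definable equivalence relations and zeta functions of groups (with an appendix by R. Cluckers), \emph{J. Eur. Math. Soc.} 20 (2018), 2467--2537.
\bibitem{kap} I. Kaplansky, Maximal fields with valuations, \emph{Duke Math. J.} 9 (1942), 303--321.
\bibitem{lee-aff} E. Leenknegt, Cell decomposition for semi-affine structures on $p$-adic fields, arXiv:1111.3379.
\bibitem{lee-sb} E. Leenknegt, Cell decomposition for semibounded $p$-adic sets, \emph{Arch. Math. Logic} 52 (2013), 667--688.
\bibitem{lee-red} E. Leenknegt, Reducts of $p$-adically closed fields, \emph{Arch. Math. Logic} 53 (2014), 285--306.
\bibitem{liu} N. Liu, Semilinear cell decomposition, \emph{J. Symbolic Logic} 59 (1994), 199--208.
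\bibitem{mac} A. Macintyre, On definable subsets of $p$-adic fields, \emph{J. Symbolic Logic} 41 (1976), 605--610.
\bibitem{mpp} D. Marker, Y. Peterzil and A. Pillay, Additive reducts of real closed fields, \emph{J. Symbolic Logic} 57 (1992), 109--117.
\bibitem{pet-92} Y. Peterzil, A structure theorem for semibounded sets in the reals, \emph{J. Symbolic Logic} 57 (1992), 779--794.
\bibitem{pet-93} Y. Peterzil, Reducts of some structures over the reals, \emph{J. Symbolic Logic} 58 (1993), 955--966.
\bibitem{pss} A. Pillay, P. Scowcroft and C. Steinhorn, Between groups and rings, \emph{Rocky Mountain J. Math.} 19 (1989), 871--885.
\end{thebibliography}
\end{document}
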